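\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{bem}[thm]{Remark}

\begin{document}

\title{Wegner estimate for indefinite alloy type\\
Schr\"odinger operators by eigenvalue counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Veseli\'c's Wegner estimate for alloy type
Schr\"odinger operators whose single site potential is a generalized step
function of changing sign. The bound is linear in the volume and in the length
of the energy interval, at every energy and in every dimension. The Poincar\'e
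inequality reduces it to a statement about Hermitian matrices, which holds
because the trace is the sum of the eigenvalues. The proof needs no spectral
averaging theorem, no semigroup and no inversion of Toeplitz matrices. Of the
convolution vector it requires only that its sum is not zero.
\end{abstract}

\noindent{\bfseries Keywords:} Wegner estimate, density of states, random
Schr\"odinger operators, indefinite single site potential, rank one
perturbations

\section{The model and the Wegner estimate}

An \emph{alloy type model} on $L^2(\RR^d)$ is a random operator
\begin{equation}\label{model}
H_\omega=-\Delta+V_0+V_\omega,\qquad
V_\omega(x)=\sum_{k\in\ZZ^d}\omega_k\,u(x-k).
\end{equation}
Here $V_0$ is real, bounded and $\ZZ^d$-periodic. The real \emph{single site
potential} $u$ has compact support and lies in $L^p(\RR^d)$, where $p=2$ if
$d\le3$ and $p>d/2$ if $d\ge4$. The \emph{coupling constants} $\omega_k$ are
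independent and have a common density $f$. We write $\EE$ for the expectation
on $\Omega=(\supp f)^{\ZZ^d}$ and $|x|$ for the sup-norm of $x\in\RR^d$.

For real $l\ge1$ let $\Lambda_l=\,]-l/2,l/2[^d$. Let $H_\omega^l$ be the
restriction of $H_\omega$ to this cube with periodic, Dirichlet or Neumann
boundary conditions, and let $P_\omega^l(I)$ be its spectral projection for an
interval $I$.

\begin{thm}[Wegner estimate]\label{main}
Suppose that $f\in W^{1,1}(\RR)$ has compact support and that
\begin{equation}\label{step}
u(x)=\sum_{m\in\Gamma}\alpha_m\,w(x-m),\qquad
\bar\alpha:=\sum_{m\in\Gamma}\alpha_m\neq0,
\end{equation}
where $\Gamma\subset\ZZ^d$ is finite, $w\in L^p(\RR^d)$ and
$w\ge\kappa\chi_{[0,1]^d}$ for some $\kappa>0$. Then there is a constant $C$
such that for all $E\in\RR$, $\epsilon\ge0$ and $l\ge1$
\begin{equation}\label{wegner}
\EE\big[\Tr P_\omega^l([E-\epsilon,E])\big]
\le C\,(1+E_+)^{1+d/2}\,\epsilon\,l^d,\qquad E_+=\max(E,0).
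\end{equation}
\end{thm}

A function $u$ as in \eqref{step} is called a \emph{generalized step function},
and $\alpha$ its \emph{convolution vector}.

\begin{bem}
Theorem 1 of Veseli\'c \cite{Ves02} assumes
$\alpha^*:=\sum_{m\ne0}|\alpha_m|<|\alpha_0|$. This gives
$|\bar\alpha|\ge|\alpha_0|-\alpha^*>0$, so that theorem is contained in
Theorem~\ref{main}. As in \cite{Ves02}, the function $w$ need be neither bounded
nor compactly supported.
\end{bem}

Section~\ref{earlier} records the consequence for the density of states and
compares our argument with earlier ones. The proof of Theorem~\ref{main} fills
Sections~\ref{rankone} to~\ref{line}. From the literature it takes only the
Sobolev and Poincar\'e inequalities on a cube and the basic theory of closed
forms, including the min-max principle. Section~\ref{general} lists some
extensions.

\section{Density of states and earlier proofs}\label{earlier}

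The \emph{integrated density of states} (IDS) is a non-random, non-decreasing
function $N$ such that $l^{-d}\Tr P_\omega^l(]-\infty,E[)\to N(E)$ almost surely
at each of its continuity points, see \cite{PF92}.

\begin{thm}[Density of states]
In the setting of Theorem~\ref{main} the IDS is locally Lipschitz continuous.
Its derivative exists almost everywhere and is at most $C(1+E_+)^{1+d/2}$.
\end{thm}

Indeed, \eqref{wegner} and Fatou's lemma give
$N(E)-N(E-\epsilon)\le C(1+E_+)^{1+d/2}\epsilon$ whenever $E$ and $E-\epsilon$
are continuity points. These points are dense, and monotonicity extends the
bound to all points.

We turn to earlier work. For general $u$ of changing sign, Klopp \cite{Klo95}
and Hislop and Klopp \cite{HK02} obtained Wegner estimates in restricted energy
regions. For generalized step functions the result of \cite{Ves02} was extended
to convolution vectors whose symbol $\sum_m\alpha_me^{im\cdot\theta}$ has no
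zeros, by Kostrykin and Veseli\'c \cite{KV06} for $d\le2$ and by Veseli\'c
\cite{Ves10a} for all $d$. Under the weaker condition $\bar\alpha\ne0$, which
admits for instance $\alpha=(1,-1,1)$, the factor $l^d$ was obtained on the
lattice in \cite{Ves10b} and the factor $l^{2d}$ in the continuum in
\cite{LPTV15}.

The proofs in \cite{Ves02,KV06,Ves10a} have three parts.
\begin{itemize}
\item[(A)] The trace is bounded by matrix elements of $P_\omega^l(I)$ between
localized vectors. This step is quoted from Combes and Hislop \cite{CH94}. It
rests on Neumann bracketing and a trace inequality for the heat semigroup, see
also \cite{CH15}.
\item[(B)] Each matrix element is integrated with the spectral averaging theorem
\cite{KS87,CH94}. That theorem is proved by a contour integral of the resolvent
or, in \cite{KV06}, by the Birman--Solomyak formula.
\item[(C)] Monotonicity is restored by a change of variables which inverts a
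Toeplitz or circulant matrix uniformly in $l$.
\end{itemize}
For $u\ge0$, Combes and Hislop \cite{CH20} later derived (A) from a Poincar\'e
inequality and (B) from analytic perturbation theory.

Our proof works with numbers of negative eigenvalues of matrices throughout.
The one-line inequality \eqref{shift} replaces the energy shift by rank one
perturbations, which disposes of (A). An explicit exponential weight takes the
place of (C). It yields a \emph{strictly} positive potential, and for this
reason (B) shrinks to the trace identity \eqref{trace}.

Several ideas are borrowed. Counting eigenvalues along a chain of rank one
perturbations goes back to Wegner's lattice argument \cite{Weg81}. The use of
the Poincar\'e inequality in this problem is due to \cite{CH20}. Integration
along a direction $b$ in which the potential increases, at the cost of a factor
$\|b\|_1\|f'\|_1$, comes from \cite{Ves02} and \cite[Section~2]{KV06}. Explicit
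positive combinations of translates, with polynomial weights, appear in
\cite{Ves10b,LPTV15}. Identity \eqref{trace} is the matrix case of the
Lifshitz--Krein trace formula, applied after a congruence of Birman--Schwinger
type. For the relation of that formula to spectral averaging see \cite{Sim98}.

\section{From an energy interval to rank one perturbations}\label{rankone}

Fix $l\ge1$, $E\in\RR$ and $\epsilon>0$, and write $\Lambda=\Lambda_l$. The
operator $H_\omega^l$ is defined by the form
\[
h_\omega[\psi]=\|\nabla\psi\|^2+\int_\Lambda(V_0+V_\omega)|\psi|^2
\]
on the closed subspace $\cD\subset H^1(\Lambda)$ which encodes the boundary
conditions. We recall the standard bound
\begin{equation}\label{form}
\int_\Lambda|V_0+V_\omega|\,|\psi|^2\le\tfrac12\|\nabla\psi\|^2+c_0\|\psi\|^2,
\qquad\psi\in H^1(\Lambda),
\end{equation}
with $c_0\ge0$ independent of $l$ and of $\omega\in\Omega$. To see it, tile
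$\Lambda$ by cubes $Q$ of side length between $1$ and $2$. The norms
$\|V_0+V_\omega\|_{L^p(Q)}$ are uniformly bounded, since $u$ and $f$ have
compact support. Apply H\"older's inequality on each $Q$, followed by the
Sobolev inequality
$\|\psi\|^2_{L^q(Q)}\le\theta\|\nabla\psi\|^2_{L^2(Q)}+C_\theta\|\psi\|^2_{L^2(Q)}$.
The latter holds for every $\theta>0$ because $q=2p/(p-1)$ is subcritical. By
\eqref{form}, $h_\omega$ is closed and $H^1$-continuous, and $H_\omega^l$ has
compact resolvent.

Put $a=1+c_0+E_+$ and cut $\Lambda$ into
\begin{equation}\label{number}
n=\lceil l\sqrt a\,\rceil^d\le2^da^{d/2}l^d
\end{equation}
congruent cubes $Q_1,\dots,Q_n$. Their side length $s$ satisfies
$s\le a^{-1/2}\le1$. Let $\Pi_i$ be the orthogonal projection onto the span of
$\chi_{Q_i}$. The Poincar\'e inequality on a cube of side length $s$ has the
constant $s^2/\pi^2$, so
\[
\|\psi\|^2-\sum_i\|\Pi_i\psi\|^2
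=\sum_i\|\psi-\Pi_i\psi\|_{L^2(Q_i)}^2
\le\frac{s^2}{\pi^2}\|\nabla\psi\|^2\le\frac1{2a}\|\nabla\psi\|^2 .
\]
Together with \eqref{form} and $a-c_0-E\ge1$ this gives
\begin{equation}\label{coercive}
h_\omega[\psi]-E\|\psi\|^2+a\sum_i\|\Pi_i\psi\|^2\ge\|\psi\|^2,
\qquad\psi\in\cD,\ \omega\in\Omega.
\end{equation}

Next we pass to matrices. For a Hermitian matrix $A$ let $\nu(A)$ be the number
of its negative eigenvalues, that is, the largest dimension of a subspace on
which $A$ is negative definite. Thus $\nu$ is non-increasing in $A$, and
$\nu(S^*AS)=\nu(A)$ for invertible $S$.

Let $X\subset\cD$ be a non-random subspace of finite dimension. In an
$L^2$-orthonormal basis of $X$, let $K=K(\omega)$ be the matrix of the form
$h_\omega[\psi]-E\|\psi\|^2$. By the min-max principle,
$\Tr P_\omega^l(]-\infty,E[)$ is the largest dimension of a subspace of $\cD$ on
which this form is negative definite. Negative definiteness survives a small
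$H^1$-perturbation of a basis. Hence $\nu(K)$ converges to this trace when $X$
runs through an increasing sequence with $H^1$-dense union in $\cD$. The same
holds with $E-\epsilon$ in place of $E$, and Fatou's lemma gives
\begin{equation}\label{ritz}
\EE\big[\Tr P_\omega^l([E-\epsilon,E[)\big]
\le\sup_X\,\EE\big[\nu(K)-\nu(K+\epsilon)\big].
\end{equation}

Fix $X$. Let $R_i\ge0$ be the matrix of the form $\|\Pi_i\psi\|^2$, which has
rank at most one, and let $R=R_1+\dots+R_n$. Inequality \eqref{coercive} says
$K+aR\ge1$. Therefore
\begin{equation}\label{shift}
K+\epsilon\ \le\ K+\epsilon(K+aR)\ \le\ (1+\epsilon)(K+\epsilon aR),
\end{equation}
and so $\nu(K+\epsilon)\ge\nu(K+\epsilon aR)$. With $K_0=K$ and
$K_i=K_{i-1}+\epsilon aR_i$ we obtain, for all $\omega\in\Omega$,
\begin{equation}\label{telescope}
\nu(K)-\nu(K+\epsilon)\le\sum_{i=1}^n\big[\nu(K_{i-1})-\nu(K_i)\big].
\end{equation}
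It remains to show that each summand has expectation of order $\epsilon$.

\section{Directions of monotonicity}\label{directions}

Adding $tb$ to $\omega$ adds $t\sum_kb_k\,u(\cdot-k)$ to the potential. We
choose $b$ so that this sum is positive everywhere and at least one near a
given point.

\begin{prp}\label{weights}
There are $\gamma>0$ and $\beta<\infty$ such that for every $y\in\RR^d$ some
$b\in\ell^1(\ZZ^d;\RR)$ with $\|b\|_1\le\beta$ satisfies
\begin{equation}\label{positive}
\sum_{k\in\ZZ^d}b_k\,u(x-k)\ge e^{\gamma(1-|x-y|)}
\qquad\text{for almost all }x\in\RR^d.
\end{equation}
\end{prp}

\begin{proof}
Take $\gamma>0$ so small that
$\sum_m|\alpha_m|(e^{\gamma|m|}-1)\le|\bar\alpha|/2$, and set
\[
\rho_k=e^{\gamma(2-|k-y|)},\qquad b_k=\frac{2\rho_k}{\kappa\bar\alpha}.
\]
Then $\|b\|_1$ is bounded uniformly in $y$. From
$|\rho_{j-m}-\rho_j|\le(e^{\gamma|m|}-1)\rho_j$ we get
$\bar\alpha^{-1}\sum_m\alpha_m\rho_{j-m}\ge\rho_j/2$. Since
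$w\ge\kappa\chi_{[0,1]^d}\ge0$, it follows that
\[
\sum_kb_k\,u(x-k)=\sum_j\Big(\sum_m\alpha_mb_{j-m}\Big)w(x-j)
\ge\sum_j\rho_j\,\chi_{[0,1]^d}(x-j).
\]
The series converge absolutely almost everywhere, because $b\in\ell^1$ and
$w\in L^p$. Finally, $\rho_j\ge e^{\gamma(1-|x-y|)}$ for $x\in j+[0,1]^d$.
\end{proof}

\section{Averaging along a line}\label{line}

\begin{prp}\label{average}
Let $A(\omega)=T+\sum_{k\in J}\omega_kU_k$, where $J$ is finite and $T$ and the
$U_k$ are Hermitian matrices. Let $b\in\RR^J$ be such that $W=\sum_kb_kU_k$ is
positive definite. If $B$ has rank at most one and $0\le B\le\delta W$, then
\[
\EE\big[\nu(A)-\nu(A+B)\big]\le\delta\,\|b\|_1\,\|f'\|_1 .
\]
\end{prp}

\begin{proof}
Put $g(\omega)=\nu(A(\omega))-\nu(A(\omega)+B)\ge0$ for $\omega\in\RR^J$. For
fixed $\omega$, let $\mu_j$ and $\mu_j'$ be the eigenvalues of
$W^{-1/2}A(\omega)W^{-1/2}$ and of $W^{-1/2}(A(\omega)+B)W^{-1/2}$. Since
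$A(\omega+tb)=A(\omega)+tW$ and $\nu$ is invariant under congruence,
\[
g(\omega+tb)=\#\{j:\mu_j<-t\}-\#\{j:\mu_j'<-t\}.
\]
Integration over $t$ gives
\begin{equation}\label{trace}
\int_\RR g(\omega+tb)\,dt=\sum_j(\mu_j'-\mu_j)
=\Tr\big(W^{-1/2}BW^{-1/2}\big)\le\delta,
\end{equation}
because the last matrix has rank at most one and lies between $0$ and $\delta$.

Let $F(\omega)=\prod_{k\in J}f(\omega_k)$, with $f$ taken absolutely continuous,
and let $F_b=\sum_kb_k\partial_kF$. The product rule gives
$\|F_b\|_1\le\|b\|_1\|f'\|_1$. The function $t\mapsto F(\omega-tb)$ is
absolutely continuous and has compact support, so
$F(\omega)\le\int_\RR|F_b(\omega-tb)|\,dt$. By Tonelli's theorem, a translation
and \eqref{trace},
\[
\EE[g]=\int_{\RR^J}gF\,d\omega
\le\int_{\RR^J}|F_b(\omega)|\int_\RR g(\omega+tb)\,dt\,d\omega
\le\delta\,\|F_b\|_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
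Let $J$ be the finite set of sites $k$ for which $\supp u(\cdot-k)$ meets
$\Lambda$. Let $U_k$ be the matrix of the form
$\int_\Lambda u(x-k)|\psi(x)|^2dx$ on $X$. Each $K_{i-1}$ is then a non-random
matrix plus $\sum_{k\in J}\omega_kU_k$.

Take $b$ from Proposition~\ref{weights}, with $y$ the centre of $Q_i$, and
restrict it to $J$. On $\Lambda$ this does not change the left side of
\eqref{positive}, which is positive on $\Lambda$ and at least one on $Q_i$.
Hence $W=\sum_{k\in J}b_kU_k$ is positive definite. Moreover $W\ge R_i$, since
$\|\Pi_i\psi\|^2\le\int_{Q_i}|\psi|^2$.

Proposition~\ref{average} with $A=K_{i-1}$, $B=\epsilon aR_i$ and
$\delta=\epsilon a$ bounds the expectation of the $i$-th summand in
\eqref{telescope} by $\epsilon a\beta\|f'\|_1$. By \eqref{ritz} and
\eqref{number},
\[
\EE\big[\Tr P_\omega^l([E-\epsilon,E[)\big]
\le2^d\beta\,\|f'\|_1\,(1+c_0+E_+)^{1+d/2}\,\epsilon\,l^d .
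\]
To include the endpoint $E$ and the case $\epsilon=0$, apply this to
$[E-\epsilon,E+\eta[$ and let $\eta\downarrow0$. This proves \eqref{wegner} with
$C=2^d\beta\|f'\|_1(1+c_0)^{1+d/2}$.
\end{proof}

\section{Generalizations}\label{general}

\begin{bem}[Densities of bounded variation]
Theorem~\ref{main} holds for every compactly supported density of bounded
variation, for instance a uniform one, with $\Var f$ in place of $\|f'\|_1$. The
regularity of $f$ enters only in Proposition~\ref{average}. Apply it to
mollifications $f_\eta$, which satisfy $\|f_\eta'\|_1\le\Var f$ and converge to
$f$ in $L^1$. Since $g$ is bounded by the size of the matrices, the estimate
passes to the limit. This recovers the continuum theorem of \cite{Ves10a}.
\end{bem}

\begin{bem}[Potentials which are not step functions]
The form \eqref{step} is used only in Proposition~\ref{weights}. Suppose instead
that $u$ is bounded, vanishes for $|x|>r$, and satisfies
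$\sum_ku(x-k)\ge c>0$ almost everywhere. With
$M=\|\sum_k|u(\cdot-k)|\,\|_\infty$ we have
\[
\sum_ke^{-\gamma|k-y|}u(x-k)\ge e^{-\gamma|x-y|}\big(c-(e^{\gamma r}-1)M\big).
\]
For small $\gamma$, a fixed multiple of these weights satisfies
\eqref{positive}, so \eqref{wegner} holds for such $u$ too. This extension and
the one to $\bar\alpha\ne0$ are due to the choice of weights. They would also
follow by inserting the weights into the criterion of \cite[Section~3]{KV06}.
The method stops at $\int u=0$, where the left side of \eqref{positive} has
integral zero for every summable $b$.
\end{bem}

\begin{bem}[Discrete model]
On $\ell^2(\ZZ^d)$, with $u=\alpha$, the operator $H_\omega^l-E$ is already a
matrix $K$. The projections $R_i$ onto the sites of the cube add up to the
identity, so \eqref{telescope} is an equality with $a=1$.
Sections~\ref{directions} and~\ref{line} then give \eqref{wegner} with a
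constant independent of $E$, as in \cite{Ves10b}.
\end{bem}

\end{document}
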